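\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\Acc}{\mathrm{Acc}}

\title[Characterizing $ITRM$-recognizability]{A short proof of the characterization of $ITRM$-recognizable reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl showed that a real $x$ is recognizable by an infinite time register machine iff it belongs to $L_{\omega_{\omega}^{CK,x}}$ and is $\Sigma_1$-definable there without parameters. We prove this from the definition of the machines and textbook facts on admissible sets. In one direction, the bits of $x$ are read off from well-founded trees. In the other, $x$ is recognized by a single $\Pi^1_1$-question about a finite iterate of the hyperjump of the oracle. Carl's all-or-nothing theorem and his theorem on weak machines follow in a few lines each.
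\end{abstract}

\maketitle

\section{Introduction}

Infinite time register machines ($ITRM$s) are due to Koepke and Miller \cite{KoMi}; their weak variant ($wITRM$s) goes back to Koepke \cite{Ko1}. Both run ordinary register programs along the ordinals. Such a program acts on finitely many registers holding natural numbers. It can increment, decrement and copy, query an oracle $y\subseteq\omega$, branch on zero, and stop.

A \emph{configuration} is the tuple consisting of the current line number and the register contents. A \emph{run} is a sequence of configurations $c(t)$ that follows the program at successor times and continues until it reaches a stop command. At a limit time $t$, each coordinate $c_i(t)$ equals $\liminf_{s<t}c_i(s)$ if this is finite. Otherwise the register \emph{overflows} and $c_i(t)=0$. On a $wITRM$, a run with an overflow has no output. We say that $P$ \emph{accepts} or \emph{rejects} $y$ if its run $P^y$ with oracle $y$, started with all registers at $0$, halts with output $1$ or $0$, respectively.

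\begin{defini}
A real $x\subseteq\omega$ is \emph{recognizable} if some program accepts $x$ and rejects all other reals.
\end{defini}

\begin{defini}
A map $F$ from reals to reals is \emph{computable} if there is one program which, for every oracle $y$ and every input $e\in\omega$, halts and tells whether $e\in F(y)$.
\end{defini}

Write $\omega=\omega_0^x<\omega_1^x<\omega_2^x<\dots$ for the first $x$-admissible ordinals, and $\lambda_x$ for their supremum. This is the countable ordinal called $\omega_\omega^{CK,x}$ in \cite{Ca1}. The main theorem of that paper says that $x$ is recognizable iff $x\in L_{\lambda_x}$ and $x$ is the unique witness in $L_{\lambda_x}$ of a parameter-free $\Sigma_1$-formula. We reprove it as Theorem \ref{main}.

In \cite{Ca1}, the fact that $x\in L_{\lambda_x}$ comes from the Jensen--Karp absoluteness theorem \cite{JeKa}. Carl, Schlicht and Welch \cite[Section 3.1]{CSW} later proved a sharper statement for infinite time Turing machines, using collapse forcing over an admissible set and the effective perfect set theorem. We get the sharper statement by $\Delta_1$-separation (Lemma \ref{early}).

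For the converse, \cite{Ca1} uses the classification of the reals computable from $x$ to choose a program that computes the $<_L$-least code of a level of $L$ from $x$. On other oracles this program may diverge or give a wrong code. It is therefore supervised by a solver for the bounded halting problem, an evaluator for truth in coded structures and a test for minimality of codes. We use the hyperjump instead, whose connection with $ITRM$s was found by Koepke \cite{Ko2}. It is computed correctly on \emph{every} oracle, so nothing has to be supervised, and the classification is not needed either. Only two basic facts about the machines remain (Lemmas \ref{halt} and \ref{maps}). Both are known, and we prove both.

Admissible sets are assumed to contain $\omega$, and $M_z$ denotes $L_{\omega_1^z}[z]$. Reals are identified with their characteristic functions. Besides Kleene's tree normal form for $\Sigma^1_1$-relations, we use the following facts from \cite{Ba} and \cite{Sa}.

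\begin{itemize}
\item[(A)] An admissible set $M$ satisfies $\Delta_1$-separation, $\Sigma_1$-replacement and $\Sigma_1$-recursion. In particular, the map $\beta\mapsto L_\beta$ and the runs with oracles in $M$ are uniformly $\Sigma_1$ over $M$, and their restrictions to ordinals in $M$ belong to $M$. Every well-founded tree in $M$ has its rank function in $M$. The height of $M$ is $x$-admissible for each real $x\in M$.
\item[(B)] $\omega_1^z$ is the least ordinal that is not the type of a $z$-recursive well-ordering. The reals in $M_z$ are those that are $\Delta^1_1$ in $z$.
\item[(C)] If $\psi$ is $\Sigma_1$, then $\{z\mid M_z\models\psi(z)\}$ is $\Pi^1_1$. (This is one half of the Spector--Gandy theorem. The condition says that $\psi(z)$ holds in all countable $\omega$-models of $KP$ containing $z$, since $M_z$ is one of them and all of them end-extend it.)
\end{itemize}

\section{Overflows and weak ITRMs}

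We begin with the looping argument of \cite{Ko1} and \cite{KoMi}. In Lemmas \ref{overflow} and \ref{halt}, runs may start in any configuration.

\begin{lemma}\label{overflow}
If a halting $ITRM$-run $c$ with oracle $x$ reaches an $x$-admissible time $\theta>\omega$, then some register overflows at $\theta$.
\end{lemma}

\begin{proof}
Suppose not. Then there is $s<\theta$ such that, on $[s,\theta)$, each $c_i$ is at least $c_i(\theta)$ and takes this value cofinally often. Put $t_0=s$, and let $t_{n+1}$ be least such that each $c_i$ takes the value $c_i(\theta)$ in $[t_n,t_{n+1})$. By admissibility, $t=\sup_n t_n<\theta$. By the limit rule, $c(t)=c(\theta)$, so the block $[t,\theta)$ is repeated. At a limit of repetitions, each coordinate is set to its minimum over the block, and this gives $c(t)$ again. Hence the run never halts.
\end{proof}

\begin{corollary}[\cite{Ca1}]
Every $wITRM$-recognizable real is $wITRM$-computable.
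\end{corollary}

\begin{proof}
Let $P$ recognize $x$ without overflows. By Lemma \ref{overflow}, each $P^y$ halts before $\omega_1^y$. So $y\neq x$ iff $M_y$ contains a rejecting run of $P^y$, and $\{x\}$ is $\Sigma^1_1$ by (C). Now $n\in x$ iff some element of $\{x\}$ contains $n$, and $n\notin x$ iff some element of $\{x\}$ omits $n$. Thus $x$ is $\Delta^1_1$, and the $\Delta^1_1$-reals are exactly the $wITRM$-computable ones \cite{Ko1}.
\end{proof}

\section{ITRMs}

The next lemma, and the idea of counting zeros, are from \cite{ITRM}; see also \cite{Ko2}.

\begin{lemma}\label{halt}
A halting run with oracle $x$ and $r$ registers halts before $\omega^x_{r+1}$.
\end{lemma}

\begin{proof}
It suffices to show that a halting run $c$ which reaches time $\omega_k^x$ has at least $k$ registers equal to $0$ at that time. This is trivial for $k=0$. Assume it for $k$, and let $c$ reach $\theta=\omega_{k+1}^x$. By Lemma \ref{overflow}, some register $R$ overflows at $\theta$. Choose $s<\theta$ such that $R$, and every register that is nonzero at $\theta$, is nonzero throughout $[s,\theta)$. The hypothesis, applied to the run starting from $c(s)$, gives $k$ registers that are $0$ at time $s+\omega_k^x<\theta$. They are $0$ at $\theta$ too. So is $R$, which is not among them.
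\end{proof}

Part (a) of the following lemma is due to Koepke and Miller \cite{KoMi}, and the proof is a version of their backtracking algorithm.

\begin{lemma}\label{maps}
(a) If $Q(e,y)$ is $\Pi^1_1$, then $y\mapsto\{e\mid Q(e,y)\}$ is computable.

(b) If $F$ and $G$ are computable maps, then so is $G\circ F$.
\end{lemma}

\begin{proof}
(a) We have to decide whether a tree $T\subseteq\omega^{<\omega}$, uniformly recursive in $e$ and $y$, is well-founded. Write $si$ for the sequence $s$ followed by $i$. Store $s$ as $\prod_j p_j^{s(j)+1}$, where $p_j$ is the $j$th prime; these numbers are positive and grow under extension. Start two registers $(A,B)$ at $(\langle\rangle,\langle0\rangle)$ and repeat the following step:
\[
\begin{array}{lcll}
(s,si)&\longmapsto&(si,si0)&\text{if }si\in T,\\
(s,si)&\longmapsto&(s,s(i+1))&\text{if }si\notin T,\\
(si,0)&\longmapsto&(s,s(i+1)).&
\end{array}
\]
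Output $1$ on reaching $(\langle\rangle,0)$, and output $0$ if $A=0$. Each step is a finite calculation in scratch registers, whose results are then copied to $A$ and $B$. It begins at the lowest line of the loop, so a new step begins at every limit time.

We claim that if the extensions of $s$ in $T$ form a well-founded tree, then the machine gets from $(s,s0)$ to $(s,0)$, with $A$ extending $s$ all the way. By induction on the rank, it passes through $(s,si)$ for each $i$. Between $(s,si)$ and $(s,s(i+1))$, the content of $B$ is $0$ or extends $si$. At the limit of these stages, $A$ has lower limit $s$, and $B$ has lower limit $0$ or overflows. This proves the claim.

So the output is $1$ if $T$ is well-founded. Otherwise, by the claim, $A$ reaches each node of the leftmost infinite branch and then extends it. At the limit of these stages $A$ overflows, and the output is $0$.

(b) In the program for $G$, replace each oracle query by a call to a copy of the program for $F$, with separate registers that are cleared before each call. Put the copies after the main program. Every call returns, and the calls affect neither the lower limits of the main registers nor that of the line number at a limit of main steps.
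\end{proof}

\subsection{Recognizable reals appear early}

We apply Shoenfield's tree construction \cite{Sh}, with a bound on the ordinals, to both possible values of each bit of $x$. As $x$ is unique, we never have to find a branch inside $L$. It is enough to refute the wrong value.

\begin{lemma}\label{early}
Suppose that $P$ accepts $x$ and no other real. If $\kappa>\omega$ is admissible and $P^x$ halts before $\kappa$, then $x\in L_\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{halt}, there is a countably infinite $\alpha<\kappa$ above the halting time. Let $\Acc(y,R)$ say that $R$ is a strict linear ordering of $\omega$ and that an initial segment of $R$ can be labelled with an accepting run of $P^y$. That is, the segment has a first point carrying the initial configuration and a last point carrying an accepting one, and the labels obey the successor and limit rules along $R$. These conditions on the labelling are arithmetical, so $\Acc$ is $\Sigma^1_1$. Take a recursive tree $S$ with
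\[
\Acc(y,R)\iff\exists w\in\omega^\omega\ \forall m\ \ (y\res m,\ R\cap(m\times m),\ w\res m)\in S.
\]
For a finite or infinite sequence $f$ of ordinals, let $R_f=\{(j,k)\mid f(j)<f(k)\}$. For $n\in\omega$ and $i<2$, let $T_{n,i}$ be the tree of all $(s,f,u)\in 2^m\times\alpha^m\times\omega^m$, $m\in\omega$, such that
\[
(s,R_f,u)\in S,\qquad\text{and }s(n)=i\text{ if }n<m.
\]
The family of these trees belongs to $L_\kappa$ by (A).

If $(y,f,w)$ is an infinite branch of $T_{n,i}$, then $\Acc(y,R_f)$ holds and $R_f$ is a well-ordering. So $P$ really accepts $y$, whence $y=x$ and $x(n)=i$. Conversely, any bijection $f:\omega\to\alpha$ satisfies $\Acc(x,R_f)$, and so gives an infinite branch of $T_{n,x(n)}$. Therefore
\[
n\in x\iff T_{n,0}\text{ is well-founded},\qquad
n\notin x\iff T_{n,1}\text{ is well-founded}.
\]
A tree in $L_\kappa$ is well-founded iff it has a rank function in $L_\kappa$. Thus both conditions are $\Sigma_1$ over $L_\kappa$, and $x\in L_\kappa$ by $\Delta_1$-separation.
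\end{proof}

\section{Recognizability is $\Sigma_1$-definability}

\begin{defini}
Let $W^z$ be the set of indices of $z$-recursive well-orderings of $\omega$. The \emph{hyperjump} of $z$ is $J(z)=z\oplus W^z=\{2i\mid i\in z\}\cup\{2e+1\mid e\in W^z\}$.
\end{defini}

The relation $e\in J(z)$ is $\Pi^1_1$, so every iterate $J^n$ is a computable map by Lemma \ref{maps}. Note that $y=\{i\mid 2^ni\in J^n(y)\}$.

\begin{lemma}\label{climb}
If $\gamma<\lambda_x$, then $L_\gamma\in M_{J^n(x)}$ for some $n$.
\end{lemma}

\begin{proof}
The ordered sum of all $z$-recursive well-orderings of $\omega$ is recursive in $J(z)$. By (B), this gives Spector's inequality $\omega_1^{J(z)}>\omega_1^z$. Hence the ordinals $\omega_1^{J^n(x)}$ increase strictly. They are $x$-admissible by (A), so one of them exceeds $\gamma$.
\end{proof}

We can now prove Carl's theorem, which is the equivalence of (1) and (2) below.

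\begin{thm}\label{main}
For every real $x$, the following are equivalent.
\begin{enumerate}
\item $x$ is recognizable.
\item $x\in L_{\lambda_x}$, and $x$ is the unique witness in $L_{\lambda_x}$ of some $\Sigma_1$-formula $\phi(v)$ without parameters.
\item There are $n\in\omega$ and a $\Pi^1_1$-set $Q$ such that $\{x\}=\{y\mid J^n(y)\in Q\}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Let $P$ recognize $x$. By Lemma \ref{halt}, $P^x$ halts before some admissible $\kappa$ with $\omega<\kappa<\lambda_x$. By Lemma \ref{early}, $L_\kappa$ contains $x$, and hence the run $P^x$. Let $\phi(v)$ say that $v\subseteq\omega$ and that there is an accepting run of $P^v$. Then $x$ is a witness in $L_{\lambda_x}$. Being a run is absolute, so there is no other.

(2)$\Rightarrow$(3). Let $\gamma$ be least with $L_\gamma\models\exists v\,\phi(v)$. Then $\gamma<\lambda_x$, and $x$ is the only witness in $L_\gamma$, as $\Sigma_1$-formulas persist upwards. Choose $n$ by Lemma \ref{climb}. Let $\psi(z)$ be a $\Sigma_1$-formula which, over admissible sets, expresses
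\begin{quote}
there is a level $L_\beta$ in which $\{i\mid 2^ni\in z\}$ is a witness for $\phi$, while no earlier level satisfies $\exists v\,\phi(v)$.
\end{quote}
By (C), $Q=\{z\mid M_z\models\psi(z)\}$ is $\Pi^1_1$. The only possible value of $\beta$ is $\gamma$. So $J^n(y)\in Q$ iff $y=x$ and $L_\gamma\in M_{J^n(y)}$. By the choice of $n$, this holds iff $y=x$.

(3)$\Rightarrow$(1). By Lemma \ref{maps}, one program decides for all $y$ whether $J^n(y)\in Q$.
\end{proof}

\subsection{All or nothing}

Following \cite{Ca1}, call $x$ \emph{potentially recognizable} if $x\in L_{\lambda_x}$. The second assertion below is the all-or-nothing theorem of \cite{Ca1}; see also \cite{Ca2}.

\begin{corollary}
Whether a potentially recognizable real $x$ is recognizable depends only on $\lambda_x$. In particular, if one real in $L_{\gamma+1}-L_\gamma$ is recognizable, then so is every potentially recognizable real in this set.
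\end{corollary}

\begin{proof}
Let $a$ and $x$ be potentially recognizable with $\lambda_a=\lambda_x$. By Lemma \ref{climb} and (B), $x$ is $\Delta^1_1$ in some $J^n(a)$. So $x=F(a)$ for a computable map $F$, by Lemma \ref{maps}. Likewise $a=G(x)$ for a computable $G$. Now $y=x$ iff $G(y)=a$ and $F(G(y))=y$. The second equation is an arithmetical property of $y\oplus F(G(y))$, so a program can decide it. If $a$ is recognizable, a program can decide the first as well, and $x$ is recognizable.

Now let $a,x\in L_{\gamma+1}-L_\gamma$ be potentially recognizable. For all large $k$ we have $\gamma<\omega_k^x$, so that $a\in L_{\omega_k^x}$ and $\omega_k^x$ is $a$-admissible. Thus $\lambda_a\leq\lambda_x$, and equality follows by symmetry.
\end{proof}

Carl also shows that an unrecognizable real appears at every stage $\gamma\geq\lambda_\emptyset$ at which a new real appears. He deduces this by Cohen forcing from the fact that recognizable reals are potentially recognizable. That deduction applies unchanged to Theorem \ref{main}, and we do not claim to simplify it.

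\section{Acknowledgments}

The characterization is Carl's, as is the idea of passing to the first level of $L$ with a witness. The predicate $\Acc$, for a fixed well-ordering, is used in \cite{CSW}. Lemma \ref{early} is modelled on the classical proof that $\Sigma^1_1$-singletons are hyperarithmetic, and on the extension of hyperarithmetic theory to countable structures by Barwise, Gandy and Moschovakis (see \cite{Ba}). The contribution of this note is the shorter route through the trees $T_{n,i}$ and condition (3).

\end{document}
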